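\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Carath\'{e}odory balls and point charges]{Carath\'{e}odory balls and point charges on planar domains with small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give an elementary proof of the theorem of Ng, Tang and Tsai (2021) that, in every finite connectivity $N\ge 3$, some planar domain has a disconnected Carath\'{e}odory ball, as well as a closed ball which is larger than the closure of the corresponding open ball.

Our example is the Riemann sphere with small disks removed around the $N$-th roots of unity. Cauchy's formula and one rational test function show that the rescaled Carath\'{e}odory distance from $\infty$ is close to the Coulomb potential of equal charges at these roots. The theorem follows because this potential has a strict local minimum at the origin.
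\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
Let $\Omega$ be a domain in the Riemann sphere $\widehat{\mathbb{C}}$ or in $\mathbb{C}^{n}$, and let $\mathcal{H}(\Omega)$ be the family of holomorphic functions on $\Omega$ with values in the unit disk $\mathbb{D}$. The \textit{M\"obius} and \textit{Carath\'{e}odory pseudodistances} of $\Omega$ are
\[
c^{*}_{\Omega}(z,z_{0})=\sup\{|f(z)|: f\in\mathcal{H}(\Omega),\ f(z_{0})=0\},
\qquad c_{\Omega}=\tanh^{-1}c^{*}_{\Omega}
\]
(see \cite[Chapter 2]{JP}). Holomorphic maps do not increase them, so they are biholomorphic invariants. They are continuous in $z$, since $\mathcal{H}(\Omega)$ is equicontinuous by Cauchy's estimates. We write
\begin{align*}
B_{c_{\Omega}}(z_{0};r)&=\{z\in\Omega: c_{\Omega}(z,z_{0})<r\},\\
\overline{B}_{c_{\Omega}}(z_{0};r)&=\{z\in\Omega: c_{\Omega}(z,z_{0})\le r\},
\end{align*}
and we take closures in the usual topology of $\Omega$.

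In 1992, Jarnicki, Pflug and Vigu\'{e} \cite{JPV} found domains in $\mathbb{C}^{n}$, $n\ge 2$, in which a closed ball differs from the closure of the open ball, and they asked whether this can happen in the plane. In 2021, Ng, Tang and Tsai answered the question with the following result, the main theorem of \cite{NTT}. Our aim is to give a short proof of it.

\begin{theorem}[Ng, Tang and Tsai \cite{NTT}]\label{thm:main}
Let $g\ge 2$. There are a bounded domain $\Omega\subset\mathbb{C}$ of connectivity $g+1$, a point $z_{0}\in\Omega$ and radii $0<r_{2}<r_{1}$ with the following properties:
\begin{enumerate}
\item[i)] the ball $B_{c_{\Omega}}(z_{0};r_{1})$ is relatively compact in $\Omega$ and is not connected;
\item[ii)] $\overline{B_{c_{\Omega}}(z_{0};r_{2})}\subsetneq\overline{B}_{c_{\Omega}}(z_{0};r_{2})$.
\end{enumerate}
\end{theorem}

The hypothesis $g\ge2$ is needed. For $g=0$ the balls are hyperbolic disks, and for $g=1$ they are connected by work of Schmieder and of Frerick and Schmieder (see \cite{FS} and the account in \cite{NTT}). As observed in \cite{NTT}, products give examples in all dimensions.

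\begin{corollary}[\cite{NTT}]\label{cor:product}
Let $\Omega,z_{0},r_{1},r_{2}$ be as in Theorem \ref{thm:main} and let $n\ge 2$. Then (i) and (ii) also hold in the bounded pseudoconvex domain $M=\Omega\times\mathbb{D}^{n-1}$, with center $(z_{0},0)$ and the same radii.
\end{corollary}

The proof in \cite{NTT}, which is the only earlier one known to us, works with the extremal functions for $c^{*}_{\Omega}$. By a theorem of Grunsky these are proper maps onto $\mathbb{D}$. They are factored into conformal slit maps by means of the Schottky-Klein prime function and a harmonic measure criterion of Wang and Yin. The factors are then studied, as infinite products over a Schottky group, while one boundary circle shrinks and $z_{0}$ approaches another.

We will shrink all the boundary circles at once and keep $z_{0}$ fixed. The extremal functions are then not needed. Let $a_{1},\ldots,a_{N}\in\mathbb{C}$ be distinct, where $N\ge2$, and let $\delta=\frac12\min_{j\ne k}|a_{j}-a_{k}|$. For $0<\varepsilon<\delta$, put
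\[
\Omega_{\varepsilon}=\widehat{\mathbb{C}}\setminus\bigcup_{j=1}^{N}\{z:|z-a_{j}|\le\varepsilon\},
\qquad
U(z)=\sum_{j=1}^{N}\frac{1}{|z-a_{j}|}.
\]
Thus $\Omega_{\varepsilon}$ is a domain of connectivity $N$, and $U$ is the \textit{Coulomb potential} of unit charges at the centers of its holes.

\begin{theorem}\label{thm:estimate}
For every $z\in\Omega_{\varepsilon}\setminus\{\infty\}$,
\begin{equation}\label{eq:estimate}
\frac{\varepsilon\,U(z)}{1+N\varepsilon/\delta}
\;\le\; c^{*}_{\Omega_{\varepsilon}}(z,\infty)
\;\le\; \sum_{j=1}^{N}\frac{\varepsilon}{|z-a_{j}|-\varepsilon}.
\end{equation}
In particular, $\varepsilon^{-1}c^{*}_{\Omega_{\varepsilon}}(\cdot,\infty)\to U$ as $\varepsilon\to0$, uniformly on compact subsets of $\mathbb{C}\setminus\{a_{1},\ldots,a_{N}\}$.
\end{theorem}

So it is enough to place the charges in such a way that $U$ has a strict local minimum, and the vertices of a regular polygon will do.

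The ingredients are classical. Test functions with one pole in each hole, and upper bounds from Cauchy's formula, are standard in the theory of analytic capacity \cite{Garnett}. The capacity of a union of small equal disks was studied by Melnikov \cite{Melnikov} and by Younsi and Ransford \cite{YR}. The critical points of $U$ are the subject of Maxwell's problem on point charges \cite{GNS}, in which the equilibrium at the center of a regular polygon is well known (see \cite{Bilogliadov}). The passage from (i) to (ii) by minimizing the distance over a compact set follows the end of the proof of \cite[Theorem 4.2]{NTT}. Our contribution is the use of $U$ to produce the example. The descriptions of proper holomorphic maps in \cite{NTT} are separate results, which we neither use nor reprove.

The plan is as follows. Section \ref{sect:potential} finds the local minimum of $U$, and Section \ref{sect:estimate} proves Theorem \ref{thm:estimate}. Theorem \ref{thm:main} and Corollary \ref{cor:product} are deduced in Section \ref{sect:balls}. Section \ref{sect:further}, which is not needed for these results, gives an explicit size for the holes and constructs balls with many components.

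\section{The Coulomb potential of a regular polygon}
\label{sect:potential}

\begin{lemma}\label{lem:minimum}
Suppose that $N\ge3$ and $a_{j}=e^{2\pi ij/N}$ for $j=1,\ldots,N$. Then there is $\rho\in(0,1)$ such that $U(0)<\min_{|z|=\rho}U(z)$.
\end{lemma}

\begin{proof}
The binomial series for $(1-w)^{-1/2}$ gives, as $w\to0$,
\begin{align*}
\frac{1}{|1-w|}&=\Bigl|1+\frac12w+\frac38w^{2}+O(|w|^{3})\Bigr|^{2}\\
&=1+\operatorname{Re}\Bigl(w+\frac34w^{2}\Bigr)+\frac14|w|^{2}+O(|w|^{3}).
\end{align*}
Take $w=z/a_{j}$, so that $|1-w|=|z-a_{j}|$, and sum over $j$. Since $N\ge3$, we have $\sum_{j}a_{j}^{-1}=\sum_{j}a_{j}^{-2}=0$. Hence
\[
U(z)=N+\frac{N}{4}|z|^{2}+O(|z|^{3}),
\]
and every sufficiently small $\rho>0$ has the required property.
\end{proof}

This is the only place where three holes are needed. For $N=2$ the terms in $w^{2}$ do not cancel, and the origin is a saddle point of $U$.

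\section{Proving Theorem \ref{thm:estimate}}
\label{sect:estimate}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Fix $z\in\Omega_{\varepsilon}\setminus\{\infty\}$. A point of $\Omega_{\varepsilon}$ is at distance greater than $\varepsilon$ from every $a_{j}$, and at distance less than $\delta$ from at most one of them. Hence $U<A$ on $\Omega_{\varepsilon}$, where $A=1/\varepsilon+N/\delta$. The rational function
\[
F(w)=\frac{1}{A}\sum_{j=1}^{N}\frac{z-a_{j}}{|z-a_{j}|}\cdot\frac{1}{w-a_{j}}
\]
therefore satisfies $|F|\le U/A<1$ on $\Omega_{\varepsilon}$. As $F(\infty)=0$ and $F(z)=U(z)/A$, this proves the lower bound in (\ref{eq:estimate}).

For the upper bound, let $f\in\mathcal{H}(\Omega_{\varepsilon})$ with $f(\infty)=0$, and let $s>\varepsilon$ be smaller than $\delta$ and than every $|z-a_{j}|$. Apply Cauchy's formula in a large disk $|w|<R$ with the disks $|w-a_{j}|\le s$ removed. The integral over $|w|=R$ tends to $0$ as $R\to\infty$, because $f(\infty)=0$. Thus
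\[
|f(z)|=\Biggl|\sum_{j=1}^{N}\frac{1}{2\pi i}\int_{|w-a_{j}|=s}\frac{f(w)}{z-w}\,dw\Biggr|
\le\sum_{j=1}^{N}\frac{s}{|z-a_{j}|-s}.
\]
Now let $s\to\varepsilon$ and take the supremum over $f$.
\end{proof}

\section{Disconnected Carath\'{e}odory balls}
\label{sect:balls}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=g+1$, and take $a_{1},\ldots,a_{N}$ and $\rho$ from Lemma \ref{lem:minimum}. The M\"{o}bius transformation $\mu_{j}(z)=\varepsilon/(z-a_{j})$ maps $\Omega_{\varepsilon}$ onto the unit disk with $g$ disjoint closed disks removed, and $\mu_{j}(\infty)=0$. By biholomorphic invariance, it suffices to verify (i) and (ii) for some $\Omega_{\varepsilon}$ with center $\infty$. We may then take $\Omega=\mu_{1}(\Omega_{\varepsilon})$ and $z_{0}=0$.

Let $K=\{z:|z|\le\rho\}$. By Lemma \ref{lem:minimum} and the uniform convergence on $K$ in Theorem \ref{thm:estimate}, we can fix $\varepsilon$ so small that $K\subset\Omega_{\varepsilon}$ and the continuous function $h=c_{\Omega_{\varepsilon}}(\cdot,\infty)$ satisfies
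\begin{equation}\label{eq:barrier}
h(0)<\min_{\partial K}h.
\end{equation}
Put
\[
r_{1}=\min_{\partial K}h,\qquad r_{2}=\min_{K}h.
\]
Then $0<r_{2}<r_{1}$, by the lower bound in (\ref{eq:estimate}) and by (\ref{eq:barrier}).

(i) The ball $\{h<r_{1}\}$ contains $0$ and $\infty$ but misses the circle $\partial K$ which separates them. So it is disconnected. Since $|\mu_{j}|\le\tanh h$ for every $j$, this ball lies in the set
\[
\{\infty\}\cup\{z\in\mathbb{C}:|z-a_{j}|\ge\varepsilon/\tanh r_{1}\text{ for all }j\},
\]
which is a compact subset of $\Omega_{\varepsilon}$.

(ii) Choose $\xi\in K$ with $h(\xi)=r_{2}$. As $r_{2}<r_{1}$, the point $\xi$ is interior to $K$. The open ball $\{h<r_{2}\}$ misses $K$, so its closure does not contain $\xi$. The closed ball $\{h\le r_{2}\}$ contains both this closure and $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Write $B(r)=B_{c_{\Omega}}(z_{0};r)$ and $B'(r)=B_{c_{M}}((z_{0},0);r)$. Neither the coordinate projections of $M$ nor the embedding $z\mapsto(z,0)$ increase distances. Hence $c_{M}((z,0),(z_{0},0))=c_{\Omega}(z,z_{0})$ and
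\[
B(r)\times\{0\}\subset B'(r)\subset B(r)\times\{\lambda\in\mathbb{C}:|\lambda|<\tanh r\}^{n-1}.
\]
So $B'(r_{1})$ is relatively compact in $M$, and it is disconnected because it projects onto $B(r_{1})$. If $\xi$ lies in $\overline{B}_{c_{\Omega}}(z_{0};r_{2})$ but not in $\overline{B(r_{2})}$, then $(\xi,0)$ lies in $\overline{B}_{c_{M}}((z_{0},0);r_{2})$ but not in $\overline{B'(r_{2})}$.
\end{proof}

\section{Explicit domains and balls with many components}
\label{sect:further}
We record two further consequences of Theorem \ref{thm:estimate}. The first makes the example explicit.

\begin{proposition}
In the proof of Theorem \ref{thm:main}, one can take $\rho=1/5$ and any $\varepsilon$ with $0<\varepsilon\le(20N)^{-2}$.
\end{proposition}

\begin{proof}
For $|z|=\rho$ we have $|z-a_{j}|^{2}=1-t_{j}$, where $t_{j}=x_{j}-\rho^{2}$ and $x_{j}=2\operatorname{Re}(z/a_{j})$. The averages over $j$ of $x_{j}$ and $x_{j}^{2}$ are $0$ and $2\rho^{2}$, and the average of $x_{j}^{3}$ is at least $-2\rho^{3}$. The fourth derivative of $(1-t)^{-1/2}$ is positive for $t<1$, so Taylor's theorem gives
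\[
(1-t)^{-1/2}\ge1+\frac12t+\frac38t^{2}+\frac{5}{16}t^{3}\qquad(t<1).
\]
Averaging over $t=t_{j}$ and setting $\rho=1/5$, we obtain
\[
\frac{U(z)}{N}\ge1+\frac14\rho^{2}-\frac58\rho^{3}-\frac32\rho^{4}-\frac{5}{16}\rho^{6}=1.00258.
\]
Here $\delta=\sin(\pi/N)\ge2/N$, so $N\varepsilon/\delta\le1/800$. Also $\varepsilon\le1/3600$, so $K\subset\Omega_{\varepsilon}$. For $|z|=1/5$, (\ref{eq:estimate}) now yields
\[
\frac{c^{*}_{\Omega_{\varepsilon}}(0,\infty)}{N\varepsilon}\le\frac{1}{1-\varepsilon}<1.001<\frac{1.00258}{1.00125}\le\frac{c^{*}_{\Omega_{\varepsilon}}(z,\infty)}{N\varepsilon},
\]
which gives (\ref{eq:barrier}).
\end{proof}

\begin{proposition}
For every $m\ge1$, some bounded planar domain of connectivity $3m$ has an open Carath\'{e}odory ball with at least $m+1$ components.
\end{proposition}

\begin{proof}
Let $V$ be the Coulomb potential of the cube roots of unity. By Lemma \ref{lem:minimum}, there are $\rho\in(0,1)$ and $L$ with $V(0)<L<\min_{|z|=\rho}V(z)$. Let $U$ be the potential of the $3m$ points $kR+e^{2\pi ij/3}$, where $1\le k\le m$ and $1\le j\le3$. As $R\to\infty$, we have $U(kR+z)\to V(z)$ uniformly for $|z|\le\rho$. Fix $R>2$ so large that
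\[
U(kR)<L<\min_{|z-kR|=\rho}U(z)\qquad\text{for }k=1,\ldots,m.
\]
For small $\varepsilon$, Theorem \ref{thm:estimate} shows that the ball $\{c^{*}_{\Omega_{\varepsilon}}(\cdot,\infty)<L\varepsilon\}$ contains the points $R,2R,\ldots,mR,\infty$ and misses the circles $|z-kR|=\rho$. Any two of these points are separated by one of the circles. Finally, a M\"{o}bius transformation carries $\Omega_{\varepsilon}$ into $\mathbb{D}$, as before.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bilogliadov}
M. Bilogliadov, \emph{Equilibria of the field generated by point charges}, arXiv:1404.7198.

\bibitem{FS}
L. Frerick and G. Schmieder, \emph{Connectedness of the Carath\'{e}odory discs for doubly connected domains}, Ann. Polon. Math. \textbf{85} (2005).

\bibitem{GNS}
A. Gabrielov, D. Novikov and B. Shapiro, \emph{Mystery of point charges}, Proc. London Math. Soc. (3) \textbf{95} (2007), 443--472.

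\bibitem{Garnett}
J. Garnett, \emph{Analytic capacity and measure}, Lecture Notes in Mathematics, vol. 297, Springer, 1972.

\bibitem{JP}
M. Jarnicki and P. Pflug, \emph{Invariant distances and metrics in complex analysis}, second extended edition, De Gruyter, 2013.

\bibitem{JPV}
M. Jarnicki, P. Pflug and J.-P. Vigu\'{e}, \emph{A remark on Carath\'{e}odory balls}, Arch. Math. (Basel) \textbf{58} (1992), 595--598.

\bibitem{Melnikov}
M. S. Melnikov, \emph{Analytic capacity: a discrete approach and the curvature of measure}, Sb. Math. \textbf{186} (1995), 827--846.

\bibitem{NTT}
T. W. Ng, C. C. Tang and J. Tsai, \emph{Carath\'{e}odory balls and proper holomorphic maps on multiply-connected planar domains}, arXiv preprint, May 2021.

\bibitem{YR}
M. Younsi and T. Ransford, \emph{Computation of analytic capacity and applications to the subadditivity problem}, Comput. Methods Funct. Theory \textbf{13} (2013), 337--382; arXiv:1209.3326.

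\end{thebibliography}

\end{document}
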